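\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\H{{\mathbb H}}
\def\<{\langle}\def\>{\rangle}\def\wtil{\widetilde}
\def\Ga{\Gamma}\def\ga{\gamma}\def\sig{\sigma}\def\Sig{\Sigma}\def\vp{\varphi}
\def\Mod{\operatorname{Mod}}\def\PMod{\operatorname{PMod}}
\def\Comm{\operatorname{Comm}}\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}\def\Sym{\operatorname{Sym}}\def\hd{\operatorname{hd}}

\begin{document}

\title{Abstract commensurators of the affine Artin groups of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 6$ we compute the abstract commensurators of the Artin groups of affine types $\wtil B_n$ and $\wtil D_n$. Each is a quotient of a mapping class group of the $(n+3)$-punctured sphere by squares of Dehn twists. Together with the work of Charney and Crisp, this accounts for all four infinite affine families. We deduce the commensurability classification of the irreducible affine Artin groups of dimension at least six, including the types $\wtil E_6$, $\wtil E_7$ and $\wtil E_8$.
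\end{abstract}

\maketitle

The \emph{Artin group} $A(M)$ of a Coxeter matrix $M=(m_{ij})$ has generators $s_i$ and, for each finite $m_{ij}$ with $i\neq j$, a relation $s_is_js_i\cdots=s_js_is_j\cdots$ with $m_{ij}$ letters on each side. It is \emph{affine} if the corresponding Coxeter group is a Euclidean reflection group. The irreducible affine types are the four classical families $\wtil A_n$, $\wtil B_n$, $\wtil C_n$, $\wtil D_n$, together with $\wtil E_6,\wtil E_7,\wtil E_8,\wtil F_4,\wtil G_2$. A group with subscript $n$ has $n+1$ generators. By the theorem of Paolini and Salvetti \cite{PS} it is torsion-free, of cohomological dimension $n$ and Euler characteristic $(-1)^n$.

A \emph{commensuration} of a group $G$ is an isomorphism between two finite index subgroups of $G$. Identifying commensurations which agree on a subgroup of finite index, one obtains the \emph{abstract commensurator} $\Comm(G)$. Two groups are \emph{commensurable} if they have isomorphic finite index subgroups. Their abstract commensurators are then isomorphic.

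Charney and Crisp \cite{CC} observed that $A(\wtil A_n)$ and $A(\wtil C_n)$ have finite index in the mapping class group of a punctured sphere, and so obtained their commensurators from the theorem of Ivanov and Korkmaz. In this paper we treat the other two classical families, to which that theorem does not apply directly.

Mark $n+3$ points $x_1,\dots,x_n,p,q,\infty$ on a sphere. Mapping classes are allowed to reverse orientation.
\begin{itemize}
\item Let $\Ga_B$ be the group of mapping classes preserving each of $\{x_1,\dots,x_n\}$, $\{p\}$, $\{q,\infty\}$, modulo the squares of the Dehn twists about all curves which enclose just $p$ and one $x_i$.
\item Let $\Ga_D$ be the group of mapping classes preserving each of $\{x_1,\dots,x_n\}$, $\{p,q\}$, $\{\infty\}$, modulo the squares of the Dehn twists about all curves which enclose just one of $p,q$ and one $x_i$.
\end{itemize}
By work of Allcock \cite{All}, $A(\wtil B_n)$ has index $8$ in $\Ga_B$, and $A(\wtil D_n)$ has index $16$ in $\Ga_D$. We show:

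\begin{thm}\label{main}
For each $n\geq 6$, conjugation induces isomorphisms
\[
\text{\rm(i)}\quad \Comm(A(\wtil B_n))\cong\Ga_B,\qquad\qquad
\text{\rm(ii)}\quad \Comm(A(\wtil D_n))\cong\Ga_D .
\]
\end{thm}

In particular, if $H$ has finite index in either Artin group, then $\Aut(H)$ is the normalizer of $H$ in $\Ga_B$ or $\Ga_D$, and $\Out(H)$ is finite.

\begin{thm}\label{class}
Let $A$ and $A'$ be irreducible affine Artin groups, with $A$ of dimension $n\geq6$. Then $A$ and $A'$ are commensurable if and only if they have the same type, or their types are $\wtil A_n$ and $\wtil C_n$.
\end{thm}

The corresponding classification problem in finite type was studied by Cumplido and Paris \cite{CP} and by Soroko \cite{So}. From them we borrow the idea of ruling out commensurability by embedding one group in the known commensurator of the other. For the isomorphism problem and finite quotients of affine Artin groups see \cite{HNRSV}. A recent summary of the known automorphism groups is given in \cite{PaSo}. Our results leave two things open: the finitely many types $\wtil B_n$, $\wtil D_n$, $\wtil F_4$, $\wtil G_2$ of dimension at most five, and the commensurators of the groups of type $\wtil E$.

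The main difficulty is type $\wtil D_n$, for which we know of no embedding in the mapping class group of a surface. We use instead that $\Ga_D$ is an extension of a mapping class group by a two-strand orbifold braid group $K$. Counting homological dimensions in certain direct products shows that every commensuration preserves $K$. The action of $K$ on a branched cover of $\H^2\times\H^2$ then singles out one class of Dehn twists. The centralizers of these twists are virtually central extensions of mapping class groups of spheres, and we apply the Ivanov--Korkmaz theorem to each of them in turn.

\section{Products in the mapping class group of a punctured sphere}\label{Sect1}

Write $S_m$ for the sphere with $m$ punctures and $\Mod(S_m)$ for its mapping class group, orientation reversing classes included. The subgroup $\PMod(S_m)$ preserves the orientation and fixes each puncture. The \emph{complexity} of $S_m$ is $m-3$. The Dehn twist about a curve $c$ is denoted $T_c$.

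\begin{thm}[Ivanov, Korkmaz \cite{Iv,Kor}]\label{IK}
For $m\geq5$, conjugation induces an isomorphism $\Mod(S_m)\cong\Comm(\Mod(S_m))$.
\end{thm}

We use the following facts from \cite{Iv92}. A subgroup of $\PMod(S_m)$ has a canonical reduction system $\mathcal C$, and on each component $\Sig$ of the complement of $\mathcal C$ it acts either trivially or irreducibly. An irreducible subgroup of $\PMod(\Sig)$ is either cyclic or contains two independent pseudo-Anosov elements. In the second case, so does each of its nontrivial normal subgroups, and these all have trivial centralizer in $\PMod(\Sig)$. As the genus is zero, the stabilizer of $\mathcal C$ splits as $\Z^{\mathcal C}\times\prod_\Sig\PMod(\Sig)$. The complexities of the components add up to $m-3-|\mathcal C|$.

Let $\hd$ denote homological dimension over $\Q$. It is monotone under inclusion, subadditive in extensions, and additive in direct products. We have $\hd\PMod(S_{d+3})=d$.

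Now let $P=\Z\times H_1\times\dots\times H_r$, where $H_i$ has finite index in $\PMod(S_{d_i+3})$ and $d_i\geq1$. Let $\psi:P\to\PMod(S_m)$ be a homomorphism with kernel $N$, and let $\mathcal C$ be the canonical reduction system of its image. We say that $H_i$ \emph{occupies} a component $\Sig$ if its image in $\PMod(\Sig)$ is non-abelian. All the other factors of $P$ then act trivially on $\Sig$. Let $\xi_i$ be the total complexity of the components occupied by $H_i$.

\begin{lemma}\label{count}
We have $\hd(N\cap[H_i,H_i])\geq d_i-\xi_i$. Consequently
\[
\sum_i\max(d_i-\xi_i,0)\leq\hd N,\qquad\text{while}\qquad\sum_i\xi_i\leq m-3-|\mathcal C| .
\]
\end{lemma}

\begin{proof}
By the splitting above, $\psi([H_i,H_i])$ embeds in the product of the groups $\PMod(\Sig)$ over the components occupied by $H_i$. It is therefore enough to show that $\hd[H_i,H_i]\geq d$, where $d=d_i$.

Arrange the $d+3$ punctures around a circle and consider the round curves enclosing consecutive punctures. They span a flag triangulation $\Lambda$ of the $(d-1)$-sphere, dual to the associahedron. By \cite{Kob}, suitable powers of the twists about them generate a right-angled Artin group $R<H_i$ with nerve $\Lambda$. The homology of $[R,R]$ is computed from the universal abelian cover of the Salvetti complex of $R$. Over the field of fractions of $\Q[R^{\rm ab}]$, rescaling each cell $\tau$ by $\prod_{v\in\tau}(v-1)$ turns this chain complex into the augmented chain complex of $\Lambda$, shifted by one. Hence $H_d([R,R];\Q)\neq0$.
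\end{proof}

\noindent{\bf Convention.} Let $\vp$ be a commensuration. Subgroups are replaced by subgroups of finite index, and elements by nonzero powers, whenever this is needed to apply $\vp$ or Lemma \ref{count}.

\section{Some orbifold mapping class groups}\label{Sect2}

Let $O$ be a sphere with $m\geq 5$ special points, each a puncture or a cone point of order two. Give $O$ a hyperbolic metric of finite area, and let $\pi<\mathrm{PSL}_2(\mathbb R)$ be its fundamental group. Let $Q<\Mod(S_m)$ be the finite index subgroup preserving the set of cone points. The mapping class group of $O$ with a base point is a subgroup $\Ga(O)<\Aut(\pi)$, and there is a Birman exact sequence
\[
1\to\pi\to\Ga(O)\to Q\to1 .
\]
We shall often use the following observation.

\begin{itemize}
\item[($*$)] Suppose that $H<\Ga(O)$ centralizes a hyperbolic element $\ga\in\pi$. Then the image of $H$ in $Q$ preserves the closed geodesic of $\ga$. So this geodesic can be homotoped off any subsurface on which some element of $H$ is pseudo-Anosov.
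\end{itemize}

The groups $\Ga_B$ and $\Ga_D$ are fundamental groups of moduli orbifolds (extended by complex conjugation), which may be viewed in two ways.

First, regard $x_1,\dots,x_n$ as moving points. Then $\Ga_B$ contains, with index $4$, the $n$-strand braid group of the plane with a cone point $p$ and a puncture $q$. Likewise $\Ga_D$ contains, with index $4$, the braid group of the plane with two cone points $p,q$. By \cite{All}, these braid groups contain $A(\wtil B_n)$ with index $2$ and $A(\wtil D_n)$ with index $4$, respectively. This gives the indices stated in the introduction.

Second, regard the $x_i$ as cone points. Then $\Ga_B=\Ga(O)$, where $O$ has $n$ cone points and the punctures $q,\infty$, and $p$ is the base point. For $\Ga_D$, let $O$ have $n$ cone points and the single puncture $\infty$. Forgetting $p$ and $q$ is a locally trivial fibration, so we have
\[
1\to K\to\Ga_D\to Q\to1,
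\]
where $K$ is the orbifold fundamental group of the space of unordered pairs of distinct points of $O$. The total space and the base are aspherical \cite{PS}, hence so is the fibre. The fibre is finitely covered by a smooth affine surface, so $\hd K\leq2$.

\begin{lemma}\label{notsphere}
Suppose that $O$ has $m-1\geq6$ special points, at least one of which is a cone point. Then $\Ga(O)$ is not commensurable with $\Mod(S_m)$.
\end{lemma}

\begin{proof}
No nontrivial element of $\Ga(O)$ centralizes a finite index subgroup of $\pi$. If the groups were commensurable, Theorem \ref{IK} would therefore embed $\Ga(O)$ in $\Mod(S_m)$.

The centralizer in $\Ga(O)$ of an involution of $\pi$ maps with finite kernel onto a finite index subgroup of $Q$. So it has virtual cohomological dimension $m-4$. On the other hand, the centralizer of an involution of $\Mod(S_m)$ virtually embeds in the mapping class group of the quotient orbifold \cite{BH}. This quotient is a sphere with at most $m/2+2$ marked points, or a disc or projective plane with at most $m/2$ interior marked points. In each case the dimension is at most $m/2-1$, which is less than $m-4$.
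\end{proof}

\section{Commensurations of $A(\wtil B_n)$}\label{Sect3}

In this section $\Ga=\Ga_B=\Ga(O)$ with $n\geq6$, so that $Q<\Mod(S_{n+2})$. We write $g\mapsto\bar g$ for the map $\Ga\to Q$. Fix a commensuration $\vp$ of $\Ga$ and put $\psi(g)=\overline{\vp(g)}$.

By a \emph{cusp} we mean a maximal parabolic subgroup of $\pi$. The centralizer $C(z)$ of a cusp $z$ is virtually $z\times L$, where $L$ maps isomorphically onto a finite index subgroup of $Q$.

\begin{lemma}\label{cusps}
The commensuration $\vp$ permutes the cusps, up to finite index.
\end{lemma}

\begin{proof}
Let $t$ generate $\vp(z)$, and apply Lemma \ref{count} to $\psi$ on $z\times L$. Here $L$ and the target both have complexity $n-1$, and $\hd N\leq1$.

If $t\in\pi$ then $N$ is cyclic and meets $[L,L]$ trivially. So $L$ occupies the whole surface, and $t$ is parabolic by ($*$).

Suppose instead that $\bar t$ has infinite order. As $\bar t$ is central in the image, $L$ cannot occupy the whole surface. By Lemma \ref{count}, $\mathcal C$ is a single curve $c$, every component of positive complexity is occupied by $L$, and $N\cap L\neq1$. Thus $\bar t$ is a power of $T_c$, and $t$ centralizes the non-abelian subgroup $\vp(N\cap L)$ of $\pi$.

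By Nielsen's description of fixed subgroups (see \cite{JS}), $t$ is then a power of the standard lift of $T_c$ which fixes the fundamental group of one side of $c$. Let $O'$ be that side, with $c$ collapsed to a puncture. The centralizer of $t$, modulo $\<t\>$, is virtually the product of $\Ga(O')$ with the mapping class group of the other side. It is also commensurable with $L$, which is not virtually a product of two infinite groups. So the other side contains just two special points. Then $O'$ has $n+1$ special points, including a cone point, and $\Ga(O')$ is commensurable with $\Mod(S_{n+2})$. This contradicts Lemma \ref{notsphere}.

The same argument applies to $\vp^{-1}$.
\end{proof}

\begin{lemma}\label{baseB}
There is $f\in Q$ such that $\psi(g)=f\bar gf^{-1}$ on a finite index subgroup of $\Ga$.
\end{lemma}

\begin{proof}
By Lemma \ref{cusps} and Theorem \ref{IK}, each cusp $z$ determines $f_z\in\Mod(S_{n+2})$ with $\psi(g)=f_z\bar gf_z^{-1}$ for $g\in C(z)$. We show that $f_z$ does not depend on $z$.

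Suppose that two cusps $z,z'$ are joined in $\H^2$ by a lift of an arc lying in a disc $D$ with two special points. The mapping classes supported outside $D$ then have lifts centralizing both $z$ and $z'$. Hence $f_z^{-1}f_{z'}$ is a power of the half twist in $D$.

Let $\alpha$ be a simple arc from $q$ to $\infty$. Choose a second such arc $\alpha'$ so that $\alpha$ and $\alpha'$ bound a bigon containing exactly one cone point $x$. Let $\beta$ be the arc from $x$ to $\infty$ in this bigon. Lift $\alpha$ and $\alpha'$ so that they start at the same cusp, along the two sides of the bigon. Their far ends are joined by a lift of an arc in a neighbourhood of $\beta$. We obtain a relation between half twists
\[
\sig_\alpha^{-j}\,\sig_{\alpha'}^{k}=\sig_\beta^{l}
\]
in the braid group on the three points $q,\infty,x$. On the left, the strand $x$ is pure and has total linking number zero with the other two strands. So $l=0$, and then $j=k=0$.

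Thus $f_z=f_{z'}$ whenever $z$ and $z'$ are joined by a lift of a simple arc from $q$ to $\infty$. These lifts connect all the cusps, so $f_z=f$ is constant. Comparing $C(z)$ with $C(gzg^{-1})$ now gives $\psi(g)f=f\bar g$ for all $g$ in the domain of $\vp$.

It remains to check that $f$ preserves $\{q,\infty\}$. Let $D$ be a disc with two special points, at least one of them a puncture. A lift of the mapping class group of the complement of $D$ centralizes two distinct cusps. The same then holds for $f(D)$. The group generated by two cusps has closed geodesics running arbitrarily far into those cusps, so by ($*$) the disc $f(D)$ contains a puncture. As this holds for every such $D$, we have $f\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Composing with an inner automorphism, we may assume that $f=1$. Then $\vp$ restricts to a commensuration of $\pi$ which preserves parabolics. By Nielsen's theorem it is conjugation by a homeomorphism $h$ of $\partial\H^2$.

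Call a simple closed geodesic $c$ of $O$ \emph{admissible} if it has at least three special points on each side. If $\delta\in\pi$ represents $c$, the centralizer of $\delta$ in $\Ga$ virtually surjects onto the stabilizer of $c$ in $Q$. By ($*$), the geodesic of $\vp(\delta)$ is again $c$. Therefore $h$ belongs to the group $\Pi$ of homeomorphisms of $\partial\H^2$ which preserve the set of cusps and, for each admissible $c$, the set of lifts of $c$.

We claim that an orientation preserving $h\in\Pi$ lies in $\pi$. Choose admissible curves $c,c'$ which cross exactly twice and each enclose three cone points. Each lift of $c$ or $c'$ has a preferred side, on which the adjacent complementary region has no cusps, and $h$ respects this. The two crossings have opposite signs. So after multiplying $h$ by an element of $\pi$, we may assume that it fixes the endpoints of two crossing lifts $\ell,\ell'$.

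Extend $\{c,c'\}$ to a finite filling family of admissible curves. The lifts of these curves which cross $\ell$ have, on each side of $\ell$, a discrete bi-infinite sequence of endpoints. Since $h$ preserves this sequence and fixes one term, it fixes them all. The union of all the lifts is connected and their endpoints are dense, so $h=1$. This proves the claim.

If $h$ reversed orientation then, by the claim, it would normalize $\pi$. It would define an orientation reversing element of $\Ga$ agreeing with $\vp$ on $\pi$, and so acting trivially on a finite index subgroup of $Q$. This is impossible.

We may therefore assume that $\vp$ is the identity on a finite index subgroup of $\pi$. For $g$ in the domain of $\vp$, the element $g^{-1}\vp(g)$ centralizes a finite index subgroup of $\pi$, and so is trivial. For the same reason $\Ga\to\Comm(\Ga)$ is injective.
\end{proof}

\section{Subgroups of $\Ga_D$}\label{Sect4}

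For the next two sections $\Ga=\Ga_D$ with $n\geq6$, the orbifold $O$ has one puncture, and $Q<\Mod(S_{n+2-1})=\Mod(S_{n+1})$. Curves on the original $(n+3)$-marked sphere are named by the points they enclose, and their twists are regarded as elements of $\Ga$.

\subsection*{Two kinds of curve stabilizer}
Putting $x_i=z_i+z_i^{-1}$, $p=2$ and $q=-2$, we see that
\[
M=\{z\in(\C^*)^n: z_i\neq z_j^{\pm1}\text{ for }i\neq j\}
\]
is a finite cover of the moduli orbifold. Let $M'\supset M$ be obtained by keeping only the conditions that are unchanged when $z_{k+1},\dots,z_n$ are multiplied by a common scalar. Taking this scalar large gives a homotopy section of $M\to M'$. So $\pi_1(M')$ embeds in $\Ga$, with finite index in the image of the stabilizer of a curve enclosing $p,q,x_1,\dots,x_k$. We need two cases.

\emph{The case $k=0$.} Let $\sig$ be the half twist in a curve enclosing just $p$ and $q$. Let $T=\sig^2$, and let $N_T<\Ga$ be the image of the stabilizer of this curve. Collapse the disc containing $p,q$ to a puncture $*$. Then $N_T/\<\sig\>$ is the subgroup of $\Mod(S_{n+2})$ fixing $*$ and $\infty$. In particular $N_T$ surjects onto $Q$. We call the conjugates of $T$ \emph{diagonal twists}.

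\emph{The case $k=2$.} A \emph{fork} is a curve $v$ enclosing $p,q$ and exactly two of the $x_i$. The conditions defining $M'$ are $z_1z_2\neq1$, $z_1/z_2\neq1$, and $z_i\neq z_j$ for $i,j\geq3$. So the image of the stabilizer of $v$ is virtually
\[
P_v=Z_v\times F_v\times F'_v\times L_v .
\]
Here $Z_v=\<T_v\>$, the groups $F_v,F'_v$ have finite index in $\pi_1(\C^*\setminus\{1\})=\PMod(S_4)$, and $L_v$ has finite index in the group $\PMod(S_n)$ of the outside of $v$.

Twists about curves outside $v$ lie in $Z_v\times L_v$, and twists about curves inside $v$ lie in $Z_v\times F_v\times F'_v$. Let $T$ be the twist about a curve enclosing just $p,q$ inside $v$. It is represented by a loop in which $z_1$ and $z_2$ turn together. We name the factors so that $F_v$ corresponds to $z_1z_2$. Then:
\begin{itemize}
\item $T$ lies in $Z_v\times F_v$, with nontrivial component in $F_v$;
\item the twist about a curve inside $v$ which encloses just the two $x_i$, and misses the curve of $T$, is a loop around $z_1=z_2$ and lies in $F'_v$.
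\end{itemize}
The twist about a curve enclosing $p$ and one of these $x_i$ interchanges the two free factors.

\subsection*{The geometry of $K$}
Let $\Ga_0<\Ga$ be the subgroup fixing $p$ and $q$. Forgetting $q$ or $p$ gives homomorphisms $a,b:\Ga_0\to\Ga(O)$. Let $B=\ker a\cap\ker b$, a subgroup of $K$. In $X=\H^2\times\H^2$ consider the graphs
\[
\Delta_g=\{(x,gx):x\in\H^2\},\qquad g\in\pi,
\]
which we call \emph{mirrors}. Then $B$ is the fundamental group of the complement of the mirrors, and its meridians are the diagonal twists.

The mirrors are totally geodesic and form a locally finite family. Two of them, $\Delta_g$ and $\Delta_{g'}$, meet only if $g^{-1}g'$ is an involution. They then cross orthogonally at a single point, and no three mirrors meet. An element $h\in\Ga_0$ sends $\Delta_g$ to $\Delta_{b(h)ga(h)^{-1}}$, compatibly with its action on meridians. In particular, if $h$ fixes $\Delta_g$ and $\Delta_{g'}$, then $a(h)$ centralizes $g^{-1}g'$ and $b(h)$ centralizes $g'g^{-1}$.

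For a set $\mathcal S$ of mirrors, let $B_{\mathcal S}$ be the fundamental group of their complement. It is the quotient of $B$ by the meridians of the other mirrors. Let $\widehat X_{\mathcal S}$ be the metric completion of the universal cover of that complement, and write $\widehat X$ when $\mathcal S$ consists of all mirrors. We use the following theorem \cite{ACT,All2}: if a locally finite family of complete totally geodesic submanifolds of codimension two in a Hadamard manifold has only orthogonal crossings, then the completed universal cover of its complement is CAT(0). Thus each $\widehat X_{\mathcal S}$ is CAT(0). The group $K$ acts on $\widehat X$ by isometries.

A meridian $T$ fixes a convex lift $\widehat\Delta$ of its mirror. Let $y$ be the projection of a point $x\notin\widehat\Delta$ to $\widehat\Delta$. For $k\neq0$, the segments from $y$ to $x$ and to $T^kx$ make an angle $\pi$. So $y$ is the midpoint of $[x,T^kx]$, and the fixed set of $T^k$ is exactly $\widehat\Delta$. This has three consequences.
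\begin{itemize}
\item The stabilizer of $\widehat\Delta$ in $K$ is $N_T\cap K$. As $N_T$ surjects onto $Q$, the group $N_T$ is the whole commensurator of $\<T\>$ in $\Ga$.
\item Two distinct diagonal twists have commuting powers exactly when their fixed sets cross. We then call them \emph{adjacent}.
\item The twists adjacent to $T$ correspond bijectively to the curves in $S_{n+2}$ enclosing just $*$ and one $x_i$. Each maps to the square of the twist about its curve in $N_T/\<\sig\>$.
\end{itemize}
If $T=\sig^2$ and $T'=\sig'^2$ are adjacent, the local model at the crossing is $\C^2$ minus the lines $p=\pm q$. It shows that
\begin{equation}\label{cross}
N_T\cap N_{T'}\cap K=\<\sig,\sig'\>\cong\Z^2 .
\end{equation}

\begin{lemma}\label{residual}
Let $1\neq\beta\in B$. Then $\beta$ is nontrivial in $B_{\mathcal S}$ for all sufficiently large finite $\mathcal S$. If, for all such $\mathcal S$, its image is conjugate to a power of a meridian, then $\beta$ is a power of a diagonal twist.
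\end{lemma}

\begin{proof}
Choose $x\in\widehat X$ lying over no mirror, and let $y$ be the midpoint of $[x,\beta x]$. Let $\mathcal S$ contain the finitely many mirrors met by the projections of $[x,\beta x]$ and $[y,\beta y]$. The map $\widehat X\to\widehat X_{\mathcal S}$ is a local isometry along these segments, so their images are geodesics. The first assertion follows.

Under the second hypothesis, $\beta$ fixes the image of $y$. Hence $\beta y=y$. So $\beta$ is a product of powers of at most two adjacent meridians. Its linking numbers with the mirrors show that only one of them occurs.
\end{proof}

For $H<\Ga_0$, let $\mathcal F(H)$ be the set of mirrors with finite $H$-orbit.

\begin{lemma}\label{support}
Let $J<B$ be finitely presented and normalized by $H<\Ga_0$.
\begin{itemize}
\item[(i)] If $\mathcal F(H)$ consists of two crossing mirrors, then $J$ is abelian.
\item[(ii)] If the mirrors of $\mathcal F(H)$ are pairwise disjoint, then $J$ is not a direct product of two non-abelian groups.
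\item[(iii)] If $|\mathcal F(H)|\leq1$ and $J$ is infinite cyclic, then $J$ is generated by a power of a diagonal twist.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an open ball $U\subset X$ so large that the inclusion $J\to B$ factors through the fundamental group of $U$ minus the mirrors. In case (i) we ask also that $U$ contain the crossing point. Only finitely many mirrors meet $U$.

Let $\mathcal S$ be a finite set of mirrors. By Neumann's separation lemma \cite{Ne}, there is $h\in H$ such that every mirror of $h\mathcal S$ which meets $U$ belongs to $\mathcal F(H)$. The map $J\to B_{h\mathcal S}$ then factors through the fundamental group of $U$ minus some mirrors of $\mathcal F(H)$.

This group is abelian in case (i). In case (iii) it is trivial or generated by a meridian. Both statements follow by coning from a point of $U$ on the mirrors concerned. In case (ii) the group is free: the distance from a generic centre has one critical point on each mirror, and each critical point adds a $1$-cell.

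Conjugation by $h$ gives an isomorphism $B_{\mathcal S}\cong B_{h\mathcal S}$ which matches the images of $J$ and the meridians. So the image of $J$ in $B_{\mathcal S}$ is abelian in case (i), and is generated by a conjugate of a power of a meridian in case (iii). In case (ii), one of any two commuting subgroups of $J$ has abelian image. Now take $\mathcal S$ large and apply Lemma \ref{residual}.
\end{proof}

\section{Commensurations of $A(\wtil D_n)$}\label{Sect5}

Fix a commensuration $\vp$ of $\Ga=\Ga_D$, with domain and image in $\Ga_0$. Let $\psi$ be its composite with $\Ga\to Q$, and let $N=\ker\psi$. We may assume that $\psi$ takes values in $\PMod(S_{n+1})$, a surface of complexity $n-2$. We have $\hd N\leq2$. In particular $N$ contains no $\Z^3$.

\begin{lemma}\label{types}
For each fork $v$, the canonical reduction system of $\psi(P_v)$ is a single curve $c_v$, and one of the following holds.
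\begin{itemize}
\item[(I)] The curve $c_v$ bounds a disc $D_v$ with three punctures. One of $F_v,F'_v$ occupies $D_v$ and acts faithfully on it, and $L_v$ occupies the other side.
\item[(II)] The curve $c_v$ bounds a disc with two punctures. The factor $L_v$ occupies the other side, and $\psi$ is injective on $L_v$.
\end{itemize}
In either case, each factor of $P_v$ which occupies no component is mapped into $\<T_{c_v}\>$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{count} with $(d_i)=(1,1,n-3)$. As $n-3>2$, the factor $L_v$ occupies some component. If it occupied the whole surface, then $Z_v\times F_v\times F'_v$ would lie in $N$, which is impossible. So $|\mathcal C|\geq1$, and
\[
n-3=\sum d_i-2\leq\sum\xi_i\leq n-2-|\mathcal C| .
\]
Equality holds throughout. Hence $|\mathcal C|=1$, every component of positive complexity is occupied, and $\xi_i\leq d_i$ for each $i$. This gives the last assertion.

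Suppose that $F_v$, say, occupies a component. This component has complexity $1$, and $L_v$ occupies the other, of complexity $n-4$. Then $N$ contains $[F'_v,F'_v]$ and, by Lemma \ref{count}, meets $L_v$ nontrivially. So $N\cap F_v=1$. The kernel of the action of $F_v$ on its component is then a normal subgroup which embeds in $\<T_{c_v}\>$, and so is trivial. This is case (I).

Otherwise $N$ contains $[F_v,F_v]\times[F'_v,F'_v]$, so $N\cap L_v=1$. Suppose that $L_v$ occupied both components. By dimension, its actions on them would both have nontrivial kernel. These two kernels would intersect in a cyclic normal subgroup, hence trivially, and so would commute. This cannot happen in $L_v$. We are therefore in case (II).
\end{proof}

\begin{prop}\label{allII}
Every fork is of type {\rm(II)}.
\end{prop}

\begin{proof}
Suppose that $v$ is of type (I). Choose a diagonal twist $T$ in $v$ so that the factor occupying $D_v$ is $F_v$, in the notation of Section \ref{Sect4}. Then $\psi(T)$ is supported in $D_v$, and is nontrivial in $\PMod(D_v)$.

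Let $r$ be any curve outside $v$ which encloses just two of the $x_i$. We claim that $\psi(T_r)\in\<T_{c_v}\>$. Choose a fork $w$ containing both $r$ and the curve of $T$. Then $T\in Z_w\times F_w$ and $T_r\in F'_w$. There are two possibilities.
\begin{itemize}
\item[(a)] The factor $F_w$ occupies no component. Then $\psi(T)$ is a power of $T_{c_w}$, so $c_w$ is an essential curve inside $D_v$. It encloses two punctures, so $w$ is of type (II).
\item[(b)] The factor $F_w$ occupies the three-punctured disc $D_w$. Then $\psi(T)$ is supported in $D_w$.
\end{itemize}
In both cases $F'_w$ occupies no component, so $\psi(T_r)\in\<T_{c_w}\>$.

If the claim fails, then $c_w\neq c_v$ and $\psi(T_r)\neq 1$. As $T_r$ commutes with $F_v$, the curve $c_w$ must lie outside $D_v$. This contradicts (a) at once. In case (b), the disc $D_w$ has too few punctures to contain $D_v$, so the two discs are disjoint. But both support $\psi(T)$. This proves the claim.

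Since $n\geq6$, there are two disjoint such curves $r_1,r_2$. The group $\<T_v,T_{r_1},T_{r_2}\>\cong\Z^3$ has cyclic image, so it meets $N$ in a group of rank at least two. It also commutes with $[F'_v,F'_v]$, which lies in $N$. Thus $N$ contains $\Z^3$, a contradiction.
\end{proof}

\begin{corollary}\label{fibre}
The commensuration $\vp$ preserves $K$ up to finite index. The commensuration it induces on $Q$ is conjugation by some $f\in\Mod(S_{n+1})$.
\end{corollary}

\begin{proof}
Let $r$ be a curve enclosing just two of the $x_i$. It lies outside some fork, so $\psi(T_r)\neq1$ by Proposition \ref{allII}. If $r$ lies inside a fork $v$, then $\psi(T_r)$ is a power of $T_{c_v}$. So we may define $c(r)=c_v$ for any fork $v$ containing $r$.

Fix such a pair $r,v$. The group of braids of $p$ and $q$ in the complement of the other marked points is generated by elements which fix $r$ or $v$. Indeed, it is generated by the half twist and the loops of $p$ around the $x_i$. The half twist and two of these loops may be taken inside $v$, and the remaining loops may be taken disjoint from $r$. By induction on word length, $c(kr)=c(r)$ for every such braid $k$.

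These braids map onto $K$, so $\psi(K)$ fixes every curve $c(r)$. The set of these curves is invariant under a finite index subgroup of $Q$, so $\psi(K)$ is trivial. The same holds for $\vp^{-1}$. Now apply Theorem \ref{IK}.
\end{proof}

\begin{prop}\label{diag}
The commensuration $\vp$ permutes the diagonal twists, up to powers.
\end{prop}

\begin{proof}
Let $T$ be a diagonal twist, and put $t=\vp(T)$ and $H=\vp(N_T)$. Then $t\in K$, and $H$ centralizes $t$ and virtually surjects onto $Q$. By ($*$), neither $a(t)$ nor $b(t)$ is hyperbolic.

Choose a fork $v$ containing $T$ such that $f$ sends both of its points $x_i$ to cone points. Let $H_v=\vp(L_v)$, a subgroup of $H$. Let $E_a$ be the group of elements of $\pi$ centralized by a finite index subgroup of $a(H_v)$, and define $E_b$ similarly. Some element of $H_v$ is pseudo-Anosov on the complement of a disc containing two cone points. Only one closed geodesic can be homotoped into this disc. By ($*$), the Fuchsian groups $E_a$ and $E_b$ are therefore elementary.

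The commutator subgroups of $\vp(F_v)$ and $\vp(F'_v)$ lie in $K$ and commute with $H_v$. So $a$ and $b$ map them into the virtually cyclic groups $E_a$ and $E_b$. Hence $B$ contains a product of two free groups of rank two which is centralized by $H_v$. By Lemma \ref{support}(ii), two mirrors of $\mathcal F(H_v)$ cross. So $E_a$ and $E_b$ each contain an involution. Being elementary, they contain no parabolic element. As $a(t)\in E_a$ and $b(t)\in E_b$, both of these have finite order, and we may assume that $t\in B$.

Suppose that $\mathcal F(H)$ contains distinct mirrors $\Delta_g$ and $\Delta_{g'}$. Then $g^{-1}g'$ lies in $E_a$, and by ($*$) it is not hyperbolic. So it is an involution. Since no three mirrors cross pairwise, $\mathcal F(H)$ consists of just these two crossing mirrors. An involution has finite centralizer in $\pi$, so $a$ and $b$ have finite image on $\vp(N_T\cap K)$. Thus $J=\vp(N_T\cap K)\cap B$ has finite index in $\vp(N_T\cap K)$. It is therefore finitely presented and non-abelian, and it is normalized by $H$. This contradicts Lemma \ref{support}(i).

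Hence $|\mathcal F(H)|\leq1$, and Lemma \ref{support}(iii) shows that $t$ is a power of a diagonal twist. The same argument applies to $\vp^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\mathcal T$ be the graph whose vertices are the cyclic groups generated by diagonal twists, with adjacency as in Section \ref{Sect4}. We name each vertex by a generator. The group $\Ga$ is generated by $N_T$ and the twist about a curve enclosing $p$ and one $x_i$, and this twist carries $T$ to an adjacent vertex. So $\mathcal T$ is connected. By Proposition \ref{diag}, $\vp$ induces an automorphism of $\mathcal T$.

Say that $g\in\Ga$ \emph{represents $\vp$ at $T$} if $g$ and $\vp$ send $T$ to the same vertex and induce the same commensuration on $N_T/\<\sig\>$. They then agree on all neighbours of $T$.

Such a $g$ always exists. To see this, compose with an inner automorphism so that $\vp$ fixes $T$. By Theorem \ref{IK}, $\vp$ acts on $N_T/\<\sig\>$ as a homeomorphism of $S_{n+2}$. This homeomorphism preserves the set of curves enclosing $*$ and one $x_i$. So it fixes $*$ and $\infty$, and comes from $N_T$.

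We may thus assume that $1$ represents $\vp$ at some vertex $T=\sig^2$. Then $\vp$ acts trivially on $Q$. Let $T'=\sig'^2$ be a neighbour of $T$, and let $g$ represent $\vp$ at $T'$. Then $g$ lies in $K$ and fixes both $T$ and $T'$. By \eqref{cross}, $\vp$ is represented at $T'$ by $\sig^{m(T')}$ for a unique integer $m(T')$.

We claim that $m(T')$ does not depend on $T'$. Suppose that two neighbours $T'_1,T'_2$ correspond to curves of $S_{n+2}$ which lie inside one curve enclosing $*$ and two of the $x_i$. This last curve is a fork $v$, and $T'_1,T'_2\in Z_v\times F'_v$. Choose a conjugate $T_1$ of $T$ under $F_v$ such that no powers of $T$ and $T_1$ commute. It is adjacent to both $T'_1$ and $T'_2$. So $\sig^{m(T'_1)}$ and $\sig^{m(T'_2)}$ both send the vertex $T_1$ to $\vp(T_1)$, which forces $m(T'_1)=m(T'_2)$.

Curves enclosing $*$ and one $x_i$ correspond to arcs from $*$ to the $x_i$. Any two such arcs are joined by a sequence in which consecutive arcs have disjoint interiors and different second endpoints. This proves the claim.

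After conjugating by a power of $\sig$, we may assume that $1$ represents $\vp$ at $T$ and at all its neighbours. Now apply the claim at a neighbour $T'$. The constant there is zero, as one sees at $T$. So $1$ represents $\vp$ at all neighbours of $T'$. By connectedness, $\vp$ fixes every vertex of $\mathcal T$.

Finally, $\Ga$ acts faithfully on $\mathcal T$. Indeed, an element fixing $T$ and all its neighbours lies in $\<\sig\>$, and $\<\sig\>\cap\<\sig'\>=1$. For $g$ in the domain of $\vp$, the elements $g$ and $\vp(g)$ act in the same way on $\mathcal T$, so $\vp(g)=g$. Faithfulness also shows that $\Ga\to\Comm(\Ga)$ is injective.
\end{proof}

\section{Commensurability of affine Artin groups}\label{Sect6}

\begin{proof}[Proof of Theorem \ref{class}]
Commensurable groups on our list have the same dimension $n$. By \cite{CC}, $A(\wtil A_n)$ and $A(\wtil C_n)$ both have finite index in $\Mod(S_{n+3})$, which is their abstract commensurator. The three groups $\Mod(S_{n+3})$, $\Ga_B$ and $\Ga_D$ have rational Euler characteristics of absolute value
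\[
\frac1{2(n+1)(n+2)(n+3)},\qquad\frac18,\qquad\frac1{16}.
\]
So they are pairwise non-isomorphic. By Theorem \ref{main}, the types $\wtil A_n$, $\wtil B_n$ and $\wtil D_n$ lie in different commensurability classes. It remains to compare $A=A(\wtil E_n)$, for $n=6,7,8$, with these three.

The group $A$ is virtually the fundamental group of the complement of the hypertori $e^\alpha=1$, $\alpha\in E_n$, in a torus \cite{vdL}. Keep only the roots orthogonal to the fundamental coweight of the trivalent node. As in Section \ref{Sect4}, pushing far in the direction of this coweight embeds the fundamental group of the larger complement in $A$. The remaining root system is $A_1\times A_2\times A_{n-4}$. So $A$ contains a product $\Z\times H_1\times H_2\times H_3$ as in Section \ref{Sect1}, with $(d_i)=(1,2,n-4)$.

Suppose that a finite index subgroup of this product embedded in $\PMod(S_{n+3})$. By Lemma \ref{count}, each $H_i$ would occupy some component. Then $|\mathcal C|\geq2$, and
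\[
n-1=\sum d_i\leq\sum\xi_i\leq n-2,
\]
which is absurd. So $A$ is not commensurable with $A(\wtil A_n)$.

Suppose that $A$ is commensurable with $\Ga=\Ga_B$ or $\Ga_D$. Conjugation gives a homomorphism $A\to\Comm(A)\cong\Ga$ with finite kernel and finite index image. It is injective, since $A$ is torsion-free. By Euler characteristics the index is $8$ or $16$. The action on $\{x_1,\dots,x_n\}$ therefore gives a homomorphism $\theta:A\to\Sym(n)$ whose image has index at most $16$. In particular, this image is not cyclic.

If two adjacent standard generators had the same image under $\theta$, then so would all of them, because the Coxeter graph is a tree with all labels $3$. So $\theta$ is non-cyclic on every standard parabolic subgroup of type $A_k$ with $k\geq2$. For $k\geq4$, a non-cyclic finite quotient of $A(A_k)$ has order at least $(k+1)!$, by \cite{Kol}.

The graph $\wtil E_7$ contains $A_7$, and $\wtil E_8$ contains $A_8$. This excludes $n=7$ and $n=8$. The graph $\wtil E_6$ contains $A_5\times A_1$. The first factor must map onto $\Sym(6)$, so the second maps trivially. All standard generators are conjugate, so $\theta$ is trivial. This contradiction completes the proof.
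\end{proof}

\end{document}
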